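\documentclass[reqno,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\nW{\Vert u\Vert_{W^{1,p}(B_1)}}
\def\nL{\Vert u\Vert_{L^1(B_1)}}

\begin{document}

\title{A short proof of the regularity of semi-stable radial
solutions for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the optimal pointwise, $L^q$,
and $W^{1,q}$ estimates of Cabr\'e, Capella, and Sanch\'on for
semi-stable, radially decreasing solutions of $-\Delta_pu=g(u)$ in the
punctured unit ball of $\R^n$. One test function bounds the integral of
$|u_r|$ against an arbitrary weight. A first choice of the weight gives
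the sharp bound for $u$, and a second one gives the sharp bound for $u_r$.
The proof needs no Morrey estimate, dyadic summation, absorption
argument, or elliptic regularity theory. We also show that, for
$2\le n<p$, the $W^{1,q}$ estimate requires the equation to hold across
the origin.
\end{abstract}

\section{Introduction}\label{section1}

This note deals with the behavior at the origin of semi-stable radial
solutions of reaction equations for the $p$-Laplacian. Cabr\'e, Capella,
and Sanch\'on \cite{CCS} found the optimal estimates for these solutions,
with constants that are independent of the reaction term. Our purpose is
to derive their main theorem from a single elementary inequality.

Let $p>1$, let $B_1$ be the unit ball of $\R^n$, and let
$g:\R\to\R$ be locally Lipschitz. We study weak solutions
$u\in W^{1,p}(B_1)$ of
\begin{equation}\label{problem}
-\mathrm{div}(|\nabla u|^{p-2}\nabla u)=g(u)
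\quad\text{in }B_1\setminus\{0\}
\end{equation}
that are \emph{radially decreasing}: $u$ depends only on $r=|x|$, and
$u_r<0$ for $0<r<1$. No boundary condition is imposed.

\begin{definition}\label{def:stab}
Such a solution is \emph{semi-stable} if
\begin{equation}\label{semistab}
\int_{B_1}g'(u)\xi^2\,dx\le(p-1)\int_{B_1}|u_r|^{p-2}\xi_r^2\,dx
\end{equation}
for all radial $\xi\in C^1_c(B_1\setminus\{0\})$.
\end{definition}

Radially decreasing local minimizers of the energy have this property,
and so do the minimal and extremal solutions of Gelfand-type problems in
the ball; see \cite{CCS}.

The estimates involve the two numbers
\begin{equation}\label{ksigma}
k:=\sqrt{\frac{n-1}{p-1}}
\qquad\text{and}\qquad
\sigma:=\frac{n-2-2k}{p}.
\end{equation}
Since $p(\sigma-1)=(k+1)\{(p-1)k-(p+1)\}$, we see that
\begin{equation}\label{sign}
\sigma-1\quad\text{has the same sign as}\quad n-p-\frac{4p}{p-1}.
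\end{equation}
The critical exponents of \cite{CCS} are $q_0=n/(\sigma-1)$ for
$\sigma>1$ and $q_1=n/\sigma$ for $\sigma\ge1$. For the other values of
$\sigma$ they are $+\infty$. Subscripts on a constant list the
quantities on which it depends.

\begin{theorem}\label{thm1}
Let $g$ be locally Lipschitz, and let $u\in W^{1,p}(B_1)$ be a
semi-stable, radially decreasing solution of \eqref{problem}.

{\rm (a)} For $n<p+4p/(p-1)$, the solution is bounded and
$$
\Vert u\Vert_{L^\infty(B_1)}\le C_{n,p}\nW .
$$

{\rm (b)} For $n=p+4p/(p-1)$, we have $u\in L^q(B_1)$ for all
$q<+\infty$, and
$$
|u(r)|\le C_p\nW\,(|\log r|+1)\quad\text{in }B_1 .
$$

{\rm (c)} For $n>p+4p/(p-1)$, we have
$\Vert u\Vert_{L^q(B_1)}\le C_{n,p,q}\nW$ whenever $1\le q<q_0$, and
$$
|u(r)|\le C_{n,p}\nW\, r^{1-\sigma}\quad\text{in }B_1 .
$$

{\rm (d)} If $g\ge0$, the following also hold.

{\rm (d1)} In every dimension,
$$
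\Vert\nabla u\Vert_{L^p(B_1)}\le C_{n,p}\Big\{
\Vert(u-u(1))^{p-1}\Vert_{L^1(B_1)}^{\frac1{p-1}}
+\Vert g(u)\Vert_{L^1(B_1)}^{\frac1{p-1}}\Big\}.
$$

{\rm (d2)} When $2\le n<p$, suppose that the equation holds weakly in
all of $B_1$. Then $u\in W^{1,q}(B_1)$ for $1\le q<q_1$, and
$$
\Vert u\Vert_{W^{1,q}(B_1)}\le
C_{n,p,q}\Big\{\nL+\Lambda^{\frac1{p-1}}\Big\}.
$$
Here $\Lambda$ is any upper bound for $g$ on the interval
$[u(1),C_0\nL]$, and $C_0$ depends only on $n$ and $p$.

{\rm (d3)} For $n\ge p+4p/(p-1)$,
$$
|u_r(r)|\le C_{n,p}\nL\, r^{-\sigma}\quad\text{in }B_{1/2}.
$$
\end{theorem}

This is Theorem~1.2 of \cite{CCS}, with the following differences. There,
the pointwise bounds in (c) and (d3) carry the additional factors
$|\log r|^{1/p}+1$ and $|\log r|^{1/p}$, and (d3) is stated in $B_{1/4}$
with the $W^{1,p}$ norm. The bounds above imply those. In (d2) we have
made explicit how the constant depends on upper bounds for $\nL$ and $g$.
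Finally, the hypothesis for $2\le n<p$ in (d2) is not written in
\cite{CCS}. It is used in the proof given there, and the statement is
false without it; see Example~\ref{example} below.

For $p=2$ the theorem is due to Cabr\'e and Capella \cite{CC}. The proofs
in \cite{CC,CCS} take $\xi=u_r\eta$ in \eqref{semistab}, a choice
modeled on Simons' work on minimal cones. It eliminates $g$ and leaves a
Hardy inequality for $\eta$ (Lemma~\ref{lem:hardy} below). These proofs
then use subcritical powers of $r$ as $\eta$, absorb the error terms,
and optimize in the exponent.

The simplest proof known to us is that of Navarro and Villegas
\cite{NV}, which extends the argument of Villegas \cite{V} for $p=2$ and
first removed the logarithmic factors. Starting from the Hardy
inequality, which they quote from \cite{CCS}, they take the critical
power $\eta=r^{-k}$, continued by affine functions at both ends. This
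gives a Morrey estimate for $\nabla u$ if $n>p$. A second test function
and a limit give it if $n=p$. They deduce a bound for the oscillation of
$u$ on each dyadic annulus, and then sum these bounds in each of the
cases (a), (b), (c). Parts (d1) and (d2) are not treated in \cite{NV}.

Nonradial solutions require much deeper arguments. For interior estimates
up to the optimal dimension we refer to \cite{CFRS} ($p=2$, $g\ge0$),
\cite{CMS} ($p\ge2$, $g\ge0$), and \cite{HZZ} ($p=2$, $g$ of any sign).
These results do not contain Theorem~\ref{thm1}.

Our proof keeps the Hardy inequality of \cite{CC,CCS} and the affine
ends of \cite{V,NV}. What changes is the middle piece. The power
$r^{-k}$ makes the integrand in the Hardy inequality vanish, so it gives
no information in the region where it is used. We replace it by
$$
\eta=r^{-k}\Big(1+\int_a^r\omega(s)\,ds\Big),
$$
where $\omega\ge0$ is any suitably normalized weight. The integrand then
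dominates $(r^\sigma|u_r|)^p\omega$. Hence we can bound
$\int r^\sigma|u_r|\,\omega\,dr$ for every $\omega$
(Lemma~\ref{lem:key}). For $\omega=r^{-\sigma}$ this integral is the
oscillation of $u$ itself, and (a), (b), (c) follow at once. The Morrey
estimate, the special case $n=p$, and the dyadic argument all disappear.
The gain from a cross term at a critical exponent is a familiar device in
decay estimates of Agmon type, for instance in Li and Wang \cite{LW}. We
have not found the estimate for an arbitrary weight in the literature on
stable solutions.

For part (d) we use, as in \cite{CCS,NV}, that $r^{n-1}|u_r|^{p-1}$ is
monotone. We prove the pointwise gradient bound first and obtain (d1) and
(d2) by integrating it. This replaces the absorption argument and the
$C^{1,\beta}$ estimates of \cite{Lie} that are used in \cite{CCS}. Apart
from calculus, we need only the Sobolev and Poincar\'e inequalities.

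\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\begin{example}\label{example}
Let $2\le n<p$, so that $0<k^2<1$, $pk^2<n$, and $q_1=+\infty$. The
function $u=1-r^{1-k^2}$ belongs to $W^{1,p}(B_1)$, is radially
decreasing, and solves \eqref{problem} with $g\equiv0$. It is trivially
semi-stable. However, $|u_r|=(1-k^2)r^{-k^2}$ is not in $L^q(B_1)$ for
$q\ge n/k^2$. Thus (d2) needs the added hypothesis. By
Remark~\ref{rem:dirac}, that hypothesis excludes only solutions for which
the conclusion fails.
\end{example}

Section~\ref{section2} contains the Hardy inequality and the weighted
estimate. Theorem~\ref{thm1} is deduced from them in
Section~\ref{section3}.

\section{A weighted estimate for semi-stable solutions}\label{section2}

From now on $u$ is as in Theorem~\ref{thm1}, primes on functions of $r$
denote derivatives in $r$, and $C$ stands for constants depending only on
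$n$ and $p$. We write
$$
w:=-u_r>0,\qquad F:=r^{n-1}w^{p-1},\qquad
M:=\Big(\int_{1/4}^{1/2}r^{n-1}w^p\,dr\Big)^{1/p}.
$$

\begin{remark}\label{rem:reg}
By the Sobolev embedding in one variable, $u$ is continuous on $(0,1]$
and
\begin{equation}\label{outer}
M+\max_{[1/4,1]}|u|\le C\nW .
\end{equation}
Testing \eqref{problem} with radial functions gives
\begin{equation}\label{ode}
F'=r^{n-1}g(u)\quad\text{in }(0,1)
\end{equation}
in the sense of distributions. The right-hand side is continuous, so $F$
is $C^1$. Since $F>0$, $w$ is $C^1$ too. As $u'\ne0$, the function
$g'(u)$ is defined a.e.\ and is locally bounded in $(0,1)$, and $g(u)$ is
locally Lipschitz with derivative $-g'(u)w$. By mollification,
\eqref{semistab} holds for every Lipschitz function $\xi(r)$ with compact
support in $(0,1)$.
\end{remark}

The first lemma is due to \cite{CC,CCS}. We include its proof, with a
truncation in place of their cut-off argument at the origin.

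\begin{lemma}\label{lem:hardy}
If $\eta\ge0$ is Lipschitz on $[0,1]$ and $\eta(0)=\eta(1)=0$, then
\begin{equation}\label{hardy}
k^2\int_0^1r^{n-3}w^p\eta^2\,dr\le\int_0^1r^{n-1}w^p(\eta')^2\,dr<+\infty .
\end{equation}
\end{lemma}

\begin{proof}
The last integral is finite because $u\in W^{1,p}(B_1)$. We may assume
that $\eta$ has compact support in $(0,1)$. Indeed,
$(\eta-\varepsilon)^+$ has compact support, its derivative is at most
$|\eta'|$ in absolute value, and it increases to $\eta$ as
$\varepsilon\downarrow0$.

For $v:=w^{p-1}$, equation \eqref{ode} reads $v'+(n-1)v/r=g(u)$. Thus
$v'$ is locally Lipschitz, and differentiation gives
$$
-(r^{n-1}v')'=r^{n-1}g'(u)w-(n-1)r^{n-3}v .
$$
We multiply by $w\eta^2$, integrate by parts, and apply \eqref{semistab}
to $\xi=w\eta$:
\begin{align*}
(n-1)\int_0^1r^{n-3}w^p\eta^2\,dr
&=\int_0^1r^{n-1}\big\{g'(u)\xi^2-v'(w\eta^2)'\big\}\,dr\\
&\le(p-1)\int_0^1r^{n-1}w^{p-2}\big\{(\xi')^2-w'(w\eta^2)'\big\}\,dr .
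\end{align*}
The last expression in braces equals $w^2(\eta')^2$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $n\ge p$ and $0<a<1/4$. Let $\omega\ge0$ be bounded and measurable on
$[a,1/4]$, and set
$$
K:=\int_a^{1/4}\omega\,dr+\sup_{a\le r\le1/4}r\,\omega(r).
$$
Then
\begin{equation}\label{keyp}
\int_a^{1/4}(r^\sigma w)^p\,\omega\,dr\le4^{2k+3}M^pK ,
\end{equation}
and hence
\begin{equation}\label{key}
\int_a^{1/4}r^\sigma w\,\omega\,dr\le CMK .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity in $\omega$ we may take $K=1$. Then
$\psi(r):=1+\int_a^r\omega\,ds$ satisfies $r\omega\le1\le\psi\le2$. Let
$\eta=r^{-k}\psi$ on $[a,1/4]$. Continue $\eta$ affinely on $[0,a]$ and
on $[1/4,1/2]$, with $\eta(0)=\eta(1/2)=0$, and by zero on $[1/2,1]$.
Since $k\ge1$, we have a.e.
$$
\frac{k^2\eta^2}{r^2}-(\eta')^2\
\begin{cases}
=(k^2-1)(\eta')^2\ge0&\text{in }(0,a),\\[3pt]
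=r^{-2k-1}\omega\,(2k\psi-r\omega)\ge r^{-2k-1}\omega
&\text{in }(a,1/4),\\[3pt]
\ge-16\,\eta(1/4)^2\ge-4^{2k+3}&\text{in }(1/4,1/2).
\end{cases}
$$
By \eqref{hardy}, the integral of the left-hand side against
$r^{n-1}w^p\,dr$ is nonpositive. This is \eqref{keyp}, because
$n-2-2k=p\sigma$. H\"older's inequality for the measure $\omega\,dr$,
whose mass is at most $K$, gives \eqref{key}.
\end{proof}

\section{Bounds for the solution and its gradient}\label{section3}

We now choose two weights in \eqref{key}: a power for parts (a)--(c), and
the indicator function of an interval for part (d).

\begin{proof}[Proof of Theorem {\rm\ref{thm1}}]
(a), (b), (c). If $n<p$, then $W^{1,p}(B_1)$ embeds in $L^\infty(B_1)$,
which gives (a). If $n\ge p$, we take $\omega=r^{-\sigma}$ in \eqref{key}
and find, for $0<a<1/4$,
$$
0\le u(a)-u(1/4)\le
CM\Big\{\int_a^{1/4}r^{-\sigma}dr+\max_{a\le r\le1/4}r^{1-\sigma}\Big\}.
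$$
The quantity in braces is at most $C$ if $\sigma<1$, at most $|\log a|+1$
if $\sigma=1$, and at most $Ca^{1-\sigma}$ if $\sigma>1$. In view of
\eqref{sign} and \eqref{outer}, these are the three pointwise estimates.
The $L^q$ statements follow by integration.

\medskip
(d) Let $g\ge0$. By \eqref{ode}, $r^{k^2}w=F^{1/(p-1)}$ is nondecreasing,
that is,
\begin{equation}\label{mono}
w(r)\le(s/r)^{k^2}w(s)\quad\text{for }0<r\le s<1 .
\end{equation}
Put $W:=w(1/2)$. From \eqref{mono} we get $M\le CW$ and
$W\le C\{u(1/2)-u(3/4)\}$. Since $u$ is decreasing, its averages over
$B_{1/2}$ and over $B_1\setminus B_{3/4}$ show that $u(1/2)$ and
$-u(3/4)$ are at most $C\nL$. In the same way, $(u(1/2)-u(1))^{p-1}$ is
at most the average of $(u-u(1))^{p-1}$ over $B_{1/2}$. Therefore
\begin{equation}\label{W}
W\le C\nL\qquad\text{and}\qquad
W^{p-1}\le C\Vert(u-u(1))^{p-1}\Vert_{L^1(B_1)} .
\end{equation}

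Let $\tau:=\sigma$ if $n\ge p$, and $\tau:=k^2$ if $n<p$. We claim that
\begin{align}
w(r)&\le CWr^{-\tau}&&\text{for }0<r\le1/2,\label{in}\\
w(r)^{p-1}&\le W^{p-1}+\int_{1/2}^1g(u(s))\,ds
&&\text{for }1/2\le r<1.\label{out}
\end{align}
Integrating \eqref{ode} from $1/2$ to $r$ gives \eqref{out}. If $n<p$ or
$r\ge1/8$, then \eqref{in} follows from \eqref{mono} with $s=1/2$. If
$n\ge p$ and $a<1/8$, we use \eqref{mono} and then \eqref{key} with
$\omega=\chi_{[a,2a]}$, for which $K=3a$:
$$
a^{\sigma+1}w(a)\le C\int_a^{2a}r^\sigma w\,dr\le CMa\le CWa .
$$
This proves the claim.

Part (d3) is \eqref{in} combined with \eqref{W}. Part (d1) follows from
\eqref{W}, \eqref{in}, and \eqref{out}, since $p\tau<n$ in both cases and
thus $r^{-\tau}\in L^p(B_1)$.

It remains to prove (d2). By Poincar\'e's inequality, it suffices to
bound $w$ in $L^q(B_1)$. We take $C_0$ so large that $u(1/2)\le C_0\nL$.
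Then $g(u)\le\Lambda$ on $[1/2,1]$, and \eqref{out} gives
$w\le C\{W+\Lambda^{1/(p-1)}\}$ there. If $\sigma\ge1$ or $n=1$, then
$r^{-\tau}\in L^q(B_1)$ for all $q<q_1$, and \eqref{in} and \eqref{W}
finish the proof.

In the other cases $\tau<1$. Integrating \eqref{in} and enlarging $C_0$,
we get $u\le u(1/2)+CW\le C_0\nL$. Hence $g(u)\le\Lambda$ in all of
$(0,1)$. Moreover $F(0^+)=0$. For $n\ge p$ this follows from \eqref{in},
because $\tau<1\le k^2$. For $n<p$ we test the equation in $B_1$ with a
radial $\varphi\in C^1_c(B_1)$ equal to $1$ near the origin, and use
\eqref{ode}:
$$
-\int_0^1F\varphi'\,dr=\int_0^1F'\varphi\,dr
=-F(0^+)-\int_0^1F\varphi'\,dr .
$$
Now \eqref{ode} yields $F\le\Lambda r^n$, and so $w\le\Lambda^{1/(p-1)}$
in $(0,1)$.
\end{proof}

The following two remarks are not needed for the proof.

\begin{remark}\label{rem:dirac}
Let $2\le n<p$ and $g\ge0$. Integration by parts, using \eqref{ode},
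shows that $-\Delta_pu=g(u)+|\partial B_1|F(0^+)\delta_0$ in $B_1$. If the
equation does not hold across the origin, then $F(0^+)>0$, and so
$w\ge cr^{-k^2}$ for some $c>0$. In that case
$u\notin W^{1,n/k^2}(B_1)$. The hypothesis added in (d2) is therefore
necessary for each individual solution.
\end{remark}

\begin{remark}
When $g$ may change sign, no pointwise bound such as (d3) can hold
\cite{V,NV}. Lemma~\ref{lem:key} shows that it fails only on a small set.
Let $n\ge p$, and let $E$ be the set of $r\in(0,1/4)$ at which
$(r^\sigma w)^p>2\cdot4^{2k+3}M^p$. With $\omega=\chi_E/r$ and
$\mu=\int_{E\cap[a,1/4]}dr/r$, estimate \eqref{keyp} gives
$2\mu\le\mu+1$. Thus, for every $g$, we have $|u_r|\le CMr^{-\sigma}$ in
$(0,1/4)$ outside a set $E$ with $\int_Edr/r\le1$.
\end{remark}

\end{document}
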